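# Partially ample divisors and Lefschetz theorems in rigid cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in characteristic $p$ the Lefschetz theorems for $q$-ample divisors and for ample subvarieties, which Ottem obtained over the complex numbers. Let $U$ be the complement of a $q$-ample divisor in a projective scheme, and suppose that $U$ is a local complete intersection of pure dimension $n$. We show that the compactly supported rigid cohomology of every overconvergent isocrystal on $U$ vanishes in degrees $<n-q$. No lifting, resolution of singularities or Frobenius structure is assumed. We then draw consequences for the $\ell$-adic cohomology and the number of points of smooth ample subvarieties.

**Keywords.** Rigid cohomology, overconvergent isocrystal, $q$-ample divisor, ample subvariety, Lefschetz theorem.

**Contents**

1. Partially ample line bundles in characteristic $p$
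2. Coherent cohomology of tubes
3. Vanishing and Lefschetz theorems

## Introduction

Let $X$ be a complex projective variety of dimension $n$, and let $D$ be an effective Cartier divisor with smooth complement $U$. The divisor $D$ is called $q$-ample when its large multiples kill the cohomology of coherent sheaves in degrees $>q$. Ottem proved that $H^i_c(U,\mathbb Q)$ then vanishes for $i<n-q$ ([Ott, 5.2]). For $q=0$ this is the Lefschetz hyperplane theorem, and the semiample case is due to Sommese ([Som, 1.16]). Ottem deduced the Lefschetz theorem for ample subvarieties of any codimension ([Ott, 5.3]).

We establish these theorems in characteristic $p$. Two usual methods are unavailable.

The complex proof uses only that the coherent cohomological dimension of $U$ is at most $q$, and concludes with the algebraic de Rham complex. In characteristic $p$ this property of $U$ does not imply the vanishing (see 3.2.3).

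The known étale Lefschetz theorems, such as those for zero loci of sections of ample vector bundles (see [AB]), rest on Artin's theorem for affine schemes and hold with finite coefficients. Ottem's examples show that the Lefschetz theorem for ample subvarieties fails integrally, already over $\mathbb C$.

To our knowledge, the general statement was not known for any Weil cohomology in characteristic $p$. There is also a choice to make, since the definitions of $q$-ampleness that agree in characteristic zero have to be distinguished in characteristic $p$ (see [Tot], [dFL]). We use the weakest one, Totaro's $q$-T-ampleness. Our main result is the following (3.1.2).

> *Let $X$ be a projective scheme over a perfect field of characteristic $p$, and $D$ a $q$-ample effective Cartier divisor. Suppose that $U=X\setminus D$ is a local complete intersection of pure dimension $n$. Then $H^i_{\mathrm{rig},c}(U,E)=0$ for every overconvergent isocrystal $E$ on $U$ and every $i<n-q$.*

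The singularities of $X$ along $D$ are arbitrary. For $q=0$ and coefficients with Frobenius structure, this belongs to the $p$-adic form of Artin's theorem (see [AC]).

The first part is about coherent sheaves in characteristic $p$. The cohomology of $\mathcal O(mD)$ in degrees $>q$ is not assumed to vanish for all large $m$. From a theorem of Arapura and Totaro we deduce that it vanishes on intervals of length proportional to $m$, even after twisting by dual symmetric powers of proportional degree.

The second part passes from $X$ to its tube. After blowing up along $D$, we may assume that $X$ is regularly embedded in a flat model. We show that a cohomology class of low degree on the $a$-th infinitesimal neighbourhood of $X$ is killed by a shift along $D$ that is linear in $a$. This is the growth that overconvergence permits, as in Meredith's vanishing theorem for affine weak formal schemes ([Mer]).

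The last part proves the main result and the Lefschetz theorems. For a smooth ample subvariety $Y\subset X$ over a finite field, it follows that $X$ and $Y$ have the same $\ell$-adic Betti numbers and Frobenius polynomials in degrees $<\dim Y$. We prove that the $\ell$-adic restriction map is itself bijective only when $X$ satisfies the standard conjecture of Lefschetz type. The general $\ell$-adic statement is not settled here.

**Notation.** We write $\mathcal V$ for a complete discrete valuation ring with uniformizer $\pi$, perfect residue field $k$ of characteristic $p>0$, and fraction field $K$ of characteristic $0$. We fix an integer $q\ge0$. Schemes need not be reduced.

If $Y$ is a $\mathcal V$-scheme of finite type, $\mathcal Y$ is its $\pi$-adic completion and $\mathcal Y_K$ is the rigid generic fibre of $\mathcal Y$. The tube of a subscheme $Z$ of the special fibre is $]Z[$.

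For a rigid space $A$, an admissible open $B\subset A$ and a complex of sheaves $\mathcal F$, we write $R\Gamma(A,B;\mathcal F)$ for the fibre of $R\Gamma(A,\mathcal F)\to R\Gamma(B,\mathcal F)$. We use two formal properties.

* If $\{A',B\}$ is an admissible covering of $A$, then $R\Gamma(A,B;\mathcal F)=R\Gamma(A',A'\cap B;\mathcal F)$ (excision).
* If $(A_\nu)$ and $(B_\nu)$ are increasing admissible coverings of $A$ and $B$ with $B_\nu\subset A_\nu$, then $R\Gamma(A,B;\mathcal F)=R\lim_\nu R\Gamma(A_\nu,B_\nu;\mathcal F)$.

Finally, $M^\wedge$ is the derived $\pi$-adic completion of $M$.

## 1. Partially ample line bundles in characteristic $p$

### 1.1. Definitions and first properties

**Definition 1.1.1.** Let $X$ be a projective $k$-scheme. A line bundle $L$ on $X$ is *$q$-ample* if, for every coherent sheaf $\mathcal F$, there is an integer $m\geq1$ such that $H^i(X,\mathcal F\otimes L^m)=0$ for all $i>q$. A Cartier divisor $D$ is $q$-ample if $\mathcal O(D)$ is.

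Applying the definition to $\mathcal F\otimes L^{m_0}$ shows that $m$ can be taken arbitrarily large. The condition is implied by the naive one, which asks for vanishing for all large $m$.

**1.1.2.** We use the following theorem of Totaro ([Tot, Theorem 5.1]), which is due to Arapura in the smooth case. It involves a Koszul-ample line bundle. We only need to know that every sufficiently large power of an ample line bundle is Koszul-ample ([Tot, §1]).

> Let $Z$ be a connected reduced projective scheme of dimension $d$ in characteristic $p$, and let $\mathcal O(1)$ be Koszul-ample. Let $M$ be a line bundle with $H^{q+i}(Z,M(-d-i))=0$ for all $i\ge1$. Then $H^i(Z,\mathcal F\otimes M^{p^b})=0$ for every coherent $\mathcal F$, whenever $i>q$ and $p^b\ge\operatorname{reg}(\mathcal F)$.

Here $\operatorname{reg}$ is the Castelnuovo–Mumford regularity.

Now let $X$ be any projective $k$-scheme. Let $X_\alpha$ be the connected components of $X_{\mathrm{red}}$, of dimensions $d_\alpha$. Choose an ample $\mathcal O(1)$ on $X$ that is Koszul-ample on every $X_\alpha$, and put
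$$\mathcal T_X=\bigoplus_\alpha\ \bigoplus_{1\le i\le d_\alpha}\mathcal O_{X_\alpha}(-d_\alpha-i).$$

Suppose that a line bundle $M$ satisfies $H^i(X,\mathcal T_X\otimes M)=0$ for all $i>q$. Then for every coherent $\mathcal F$ there is $b_0$ such that
$$H^i(X,\mathcal F(-e)\otimes M^{p^b})=0\qquad\text{for } i>q,\ b\ge b_0,\ 0\le e\le p^b/2. \tag{1.1.2.1}$$
Indeed, $\mathcal F$ has a finite filtration whose quotients $\mathcal G$ are coherent sheaves on the $X_\alpha$, and $\operatorname{reg}\mathcal G(-e)=\operatorname{reg}\mathcal G+e$.

In particular such an $M$ is $q$-ample. For $X$ connected and reduced, the quoted theorem also shows that 1.1.1 is equivalent to $q$-T-ampleness ([Tot, §6]).

**Lemma 1.1.3.** *Let $\rho:X'\to X$ be a morphism of projective $k$-schemes, and let $L$ be $q$-ample on $X$.*

1. *If $\rho$ is finite, then $\rho^*L$ is $q$-ample.*
2. *If $A$ is a $\rho$-ample line bundle, there is $u\ge1$ such that $\rho^*L^m\otimes A^u$ is $q$-ample for infinitely many $m\geq 1$.*

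*Proof.* The first assertion follows from the projection formula. For the second, choose $u$ such that $R^j\rho_*(\mathcal T_{X'}\otimes A^u)=0$ for $j>0$. Then
$$H^i(X',\mathcal T_{X'}\otimes A^u\otimes\rho^*L^m)=H^i(X,\rho_*(\mathcal T_{X'}\otimes A^u)\otimes L^m).$$
For infinitely many $m$ this vanishes for all $i>q$. We conclude by 1.1.2. ∎

**Definition 1.1.4.** A $k$-scheme is *$q$-affine* if it is isomorphic to $X\setminus D$, where $X$ is projective and $D$ is a $q$-ample effective Cartier divisor.

**Lemma 1.1.5.** *A scheme $U'$ that is finite over a $q$-affine scheme $U$ is $q$-affine.*

*Proof.* Write $U=X\setminus D$. By Zariski's main theorem, $U'$ is open in a scheme $X'$ finite over $X$. We may assume that $U'$ is schematically dense in $X'$. Being finite over $U$, it is then the whole inverse image of $U$. Hence $D$ pulls back to an effective Cartier divisor with complement $U'$, and we apply 1.1.3(1). ∎

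### 1.2. Vanishing in a linear range

In this section $X$ is projective and $L$ is $q$-ample. We fix $N\geq1$ such that $H^i(X,\mathcal T_X\otimes L^N)=0$ for all $i>q$.

**Lemma 1.2.1.** *Let $\mathcal F$ be a coherent sheaf and $\mathcal W$ a vector bundle on $X$. There are $\varepsilon>0$ and $b_0$ such that*
$$H^i\big(X,\mathcal F\otimes(\operatorname{Sym}^j\mathcal W)^\vee\otimes L^{Np^b}\big)=0\qquad\text{for } i>q,\ b\ge b_0,\ 0\le j\le\varepsilon p^b.$$

*Proof.* We argue by descending induction on $i$, for all $\mathcal W$ at once. The case $i>\dim X$ is clear.

Choose an exact sequence of vector bundles $0\to\mathcal W\to\mathcal O(e)^s\to\mathcal Q\to0$ with $e\geq1$. The bundle $\operatorname{Sym}^j(\mathcal O(e)^s)$ is a sum of copies of $\mathcal O(ej)$. It has a filtration by subbundles with quotients $\operatorname{Sym}^{j-h}\mathcal W\otimes\operatorname{Sym}^h\mathcal Q$, whose first step is $\operatorname{Sym}^j\mathcal W$. Dualizing gives an exact sequence of vector bundles
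$$0\to\mathcal K_j\to\mathcal O(-ej)^{s_j}\to(\operatorname{Sym}^j\mathcal W)^\vee\to0,$$
where $\mathcal K_j$ is a successive extension of direct summands of $(\operatorname{Sym}^j(\mathcal W\oplus\mathcal Q))^\vee$.

Tensor this sequence with $\mathcal F\otimes L^{Np^b}$. By (1.1.2.1), the group $H^i$ of the middle term vanishes when $b$ is large and $ej\le p^b/2$. By induction, the group $H^{i+1}$ of the left term vanishes in a range of the required form. ∎

**Proposition 1.2.2.** *Suppose that $L=\mathcal O(D)$ for an effective Cartier divisor $D$, and that $U=X\setminus D$ is Cohen–Macaulay of pure dimension $n$. Let $\mathcal N$ be a vector bundle on $X$ and let $\mathcal M\in D^{\le0}_{\mathrm{coh}}(X)$.*

*There are $c\ge1$, $\varepsilon>0$ and $b_0$ with the following property. Let $b\ge b_0$, let $j,t\ge0$ satisfy $j+t\le\varepsilon p^b$, and put $\mu=Np^b+t$. Then the natural map*
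$$\operatorname{Ext}^i_X(\mathcal M,\operatorname{Sym}^j\mathcal N\otimes L^{-\mu-c})\longrightarrow \operatorname{Ext}^i_X(\mathcal M,\operatorname{Sym}^j\mathcal N\otimes L^{-\mu})$$
*is zero for all $i<n-q$.*

*Proof.* Resolve $\mathcal M$ by vector bundles in degrees $\le0$, and discard the terms of degree $<-n-1$. This does not change the groups in question. So we may assume that $\mathcal M$ is a bounded complex of vector bundles $\mathcal M^{-h}$, $h\ge0$.

Let $\omega^\bullet$ be the dualizing complex of $X$. Since $U$ is dense, $\dim X=n$, and there is a triangle
$$\omega[n]\to\omega^\bullet\to\tau^{>-n}\omega^\bullet\to$$
with $\omega$ a coherent sheaf. The third term is a bounded coherent complex supported on $D$. Hence there is $c\geq 1$ such that the map $\tau^{>-n}\omega^\bullet\to\tau^{>-n}\omega^\bullet\otimes L^c$ is zero in the derived category. Consequently $\omega^\bullet\to\omega^\bullet\otimes L^c$ factors through $\omega[n]\otimes L^c$.

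Put $\mathcal B=(\operatorname{Sym}^j\mathcal N)^\vee\otimes L^\mu$. By Serre–Grothendieck duality, the transpose of the map in the statement is
$$H^{-i}(X,\omega^\bullet\otimes\mathcal M\otimes\mathcal B)\to H^{-i}(X,\omega^\bullet\otimes L^c\otimes\mathcal M\otimes\mathcal B).$$
It factors through $H^{n-i}(X,\omega\otimes L^c\otimes\mathcal M\otimes\mathcal B)$. As $n-i>q$ and $\mathcal M$ lies in degrees $\le0$, it suffices that the sheaves $\omega\otimes L^c\otimes\mathcal M^{-h}\otimes\mathcal B$ have no cohomology in degrees $>q$.

Now $(\operatorname{Sym}^j\mathcal N)^\vee\otimes L^t$ is a direct summand of $(\operatorname{Sym}^{j+t}(\mathcal N\oplus L^{-1}))^\vee$. We apply 1.2.1 to $\mathcal W=\mathcal N\oplus L^{-1}$ and $\mathcal F=\bigoplus_h\omega\otimes L^c\otimes\mathcal M^{-h}$. ∎

## 2. Coherent cohomology of tubes

### 2.1. Regular models

**Definition 2.1.1.** A *model* is a triple $(Y,X,\Delta)$ of the following kind. The scheme $Y$ is flat, separated and of finite type over $\mathcal V$. The scheme $X$ is closed in the special fibre of $Y$ and projective over $k$. The divisor $\Delta$ is an effective Cartier divisor on $Y$. We require:

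(a) $D=X\cap\Delta$ is a $q$-ample Cartier divisor on $X$;

(b) $U=X\setminus D$ is Cohen–Macaulay of pure dimension $n$, and $U\to Y$ is a regular immersion.

We write $\mathcal I\subset\mathcal O_Y$ for the ideal of $X$, so that $\pi\in\mathcal I$. We put $L=\mathcal O_Y(\Delta)$, and $f$ denotes a local equation of $\Delta$. The function $|f|$ is well defined on $\mathcal Y_K$. The model is *regular* if in addition:

(c) $\mathcal N=\mathcal I/\mathcal I^2$ is locally free on $X$, and $\operatorname{Sym}^j\mathcal N\to\mathcal I^j/\mathcal I^{j+1}$ is bijective for all $j$.

We do not ask $\Delta$ to be flat over $\mathcal V$. The second step of the next proof is a dilatation in the manner of Néron's smoothening.

**Proposition 2.1.2.** *Let $(Y,X,\Delta)$ be a model and let $R\ge1$. There is a regular model $(Y',X',\Delta')$, with $X'\setminus D'=U$, such that:*

1. *$\mathcal Y'_K$ is an admissible open of $\mathcal Y_K$ on which $|f|^R\ge|\pi|$;*
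2. *$]X'[$ and $]D[$ form an admissible covering of $]X[$, and their intersection is $]D'[$.*

*Proof. First step.* The conormal sheaf of $X$ in $Y$ restricts to a vector bundle $\mathcal C$ on $U$. By flattening ([RG, 5.2.2]), there is a closed subscheme $Z\subset X$, supported on $D$, such that $\mathcal C$ extends to a vector bundle $\mathcal W$ on $X'=\operatorname{Bl}_ZX$.

Let $Y_1=\operatorname{Bl}_ZY$, with exceptional divisor $F$. It contains $X'$ as a closed subscheme. The inverse image of $\Delta$, still written $\Delta$, is an effective Cartier divisor on $Y_1$ and induces one on $X'$.

By 1.1.3(2), there are $u\geq 1$ and arbitrarily large $m$ such that $\Delta_1=m\Delta-uF$ is $q$-ample on $X'$. A power of $f$ lies in the ideal of $Z$. So for $m$ large we have $\Delta\le\Delta_1\le m\Delta$. Let $f_1$ be a local equation of $\Delta_1$. It is a nonzerodivisor on $\mathcal O_{X'}$, and $|f_1|\le|f|$.

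*Second step.* Let $\mathcal I_1$ be the ideal of $X'$ in $Y_1$, and let $\overline{\mathcal C}$ be the quotient of $\mathcal I_1/\mathcal I_1^2$ by its $f_1$-power torsion. After twisting $\mathcal W$ by a negative multiple of $\Delta_1$, we may assume $\mathcal W\subset\overline{\mathcal C}$.

Let $\mathcal J\subset\mathcal I_1$ be the inverse image of $\mathcal W$, and let $\mathcal K$ be the kernel of $\mathcal J\to\mathcal W$. Outside $\Delta_1$ we have $\mathcal J=\mathcal I_1$ and $\mathcal K=\mathcal J^2$. Hence there is $e$ with
$$f_1^e\,\mathcal I_1\subset\mathcal J,\qquad f_1^e\,\mathcal K\subset\mathcal J^2.$$

Put $s=e+R$ and
$$Y'=\operatorname{Spec}_{Y_1}\mathcal O_{Y_1}[\mathcal J/f_1^s],$$
the algebra being taken inside $\mathcal O_{Y_1}[1/f_1]$. Thus $Y'$ is flat over $\mathcal V$, and it is open in the blow-up $\overline Y$ of $Y_1$ along $\mathcal J+(f_1^s)$. Let $\Delta'$ be the inverse image of $\Delta_1$, and let $\mathcal I'\subset\mathcal O_{Y'}$ be the ideal generated by $\mathcal J/f_1^s$.

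We have $\mathcal I_1\subset f_1^R\mathcal I'$. Therefore $\mathcal O_{Y'}/\mathcal I'$ is a quotient of $\mathcal O_{X'}$. The two agree over $U$, which is schematically dense in $X'$, so they are equal. This realizes $X'$ as a closed subscheme of $Y'$, and (a) and (b) hold.

Next, $\mathcal K/f_1^s\subset f_1^R(\mathcal J/f_1^s)^2\subset\mathcal I'^2$. We obtain a surjection $\mathcal W(s\Delta_1)\to\mathcal I'/\mathcal I'^2$, and hence surjections
$$\operatorname{Sym}^j(\mathcal W(s\Delta_1))\to\mathcal I'^j/\mathcal I'^{j+1}.$$
They are bijective over $U$ by (b), and their sources have no $f_1$-torsion. So they are bijective, which is (c).

*Generic fibres.* Both centres of blow-up lie over $D$. So the completion of $\overline Y$ has generic fibre $\mathcal Y_K$, and $\mathcal Y'_K$ is an admissible open of it. Since $\pi\in\mathcal I_1\subset f_1^R\mathcal O_{Y'}$, we have $|\pi|\le|f_1|^R\le|f|^R$ on $\mathcal Y'_K$. This proves (1).

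The inverse image of $X$ in $\overline Y$ is the union of two closed subsets, namely $X'$ and the inverse image of $D$. They meet along $D'$. A finite closed covering induces an admissible covering of tubes ([Ber2, 1.1.14]). This proves (2). ∎

### 2.2. From infinitesimal neighbourhoods to tubes

**2.2.1.** In this section $(Y,X,\Delta)$ is a regular model and $\mathcal E$ is a vector bundle on $\mathcal Y_K$. We regard $\mathcal I$ and the $L^{-m}$, $m\ge0$, as ideals of $\mathcal O_{\mathcal Y}$.

Choose a coherent $\mathcal O_{\mathcal Y}$-module $\mathcal M$ with generic fibre $\mathcal E^\vee$, and put
$$\Phi(\mathcal G)=R\operatorname{Hom}_{\mathcal O_{\mathcal Y}}(\mathcal M,\mathcal G).$$
The functor $\Phi$ commutes with derived completion. Since $\mathcal Y$ is noetherian and $\mathcal M$ is coherent, it also commutes with direct sums and filtered colimits of sheaves.

**Lemma 2.2.2.** *There is an integer $C\ge1$ such that the map*
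$$H^i\Phi(L^{-m'}\otimes\mathcal O/\mathcal I^a)\to H^i\Phi(L^{-m}\otimes\mathcal O/\mathcal I^a)$$
*is zero whenever $i<n-q$, $a\ge1$, $m\ge0$ and $m'\ge C(a+m)$.*

*Proof.* For an $\mathcal O_X$-module $\mathcal G$ we have $\Phi(\mathcal G)=R\operatorname{Hom}_X(\mathcal M\otimes^{\mathbb L}\mathcal O_X,\mathcal G)$. Take $N,c,\varepsilon,b_0$ as in 1.2.2, for $\mathcal N=\mathcal I/\mathcal I^2$ and the complex $\mathcal M\otimes^{\mathbb L}\mathcal O_X$.

Let $b\ge b_0$ be the smallest integer such that $Np^b\ge m$ and $\varepsilon p^b\ge a(c+1)$. Put $\mu_h=Np^b+hc$ for $0\le h\le a$. By minimality of $b$, we have $\mu_a\le C(a+m)$ for a constant $C$ independent of $a$ and $m$.

For $0\le j\le a$, let $\operatorname{Fil}^j_h$ be the image of
$$H^i\Phi(L^{-\mu_h}\otimes\mathcal I^j/\mathcal I^a)\to H^i\Phi(L^{-\mu_h}\otimes\mathcal O/\mathcal I^a).$$
For $j,h<a$ we have $j+hc\le\varepsilon p^b$. By (c) and 1.2.2, the map
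$$H^i\Phi(L^{-\mu_{h+1}}\otimes\mathcal I^j/\mathcal I^{j+1})\to H^i\Phi(L^{-\mu_h}\otimes\mathcal I^j/\mathcal I^{j+1})$$
is zero. So the transition from $\mu_{h+1}$ to $\mu_h$ sends $\operatorname{Fil}^j_{h+1}$ into $\operatorname{Fil}^{j+1}_h$.

The transition from $\mu_a$ to $\mu_0$ therefore sends $\operatorname{Fil}^0_a$ into $\operatorname{Fil}^a_0=0$. Since $m'\ge\mu_a$ and $\mu_0\ge m$, the lemma follows. ∎

**2.2.3.** Let $\mathcal G_\bullet=(\mathcal G_j)_{j\ge0}$ be an inverse system of $\mathcal O_{\mathcal Y}$-modules, with transition maps $t:\mathcal G_j\to\mathcal G_{j-1}$. Define
$$\operatorname{Tel}(\mathcal G_\bullet)=\operatorname{Cone}\Big(\bigoplus_{j\ge1}\mathcal G_j\xrightarrow{\ \pi-t\ }\bigoplus_{j\ge0}\mathcal G_j\Big),\qquad \Psi(\mathcal G_\bullet)=\Phi(\operatorname{Tel}(\mathcal G_\bullet))^\wedge[1/\pi].$$
The functor $\Psi$ sends short exact sequences of inverse systems to triangles.

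Let $\mathfrak a\subset\mathcal O_{\mathcal Y}$ be a coherent ideal containing a power of $\pi$. We write $T(\mathfrak a)\subset\mathcal Y_K$ for the quasi-compact open on which the local sections of $\mathfrak a$ have absolute value $\le|\pi|$.

**Lemma 2.2.4.** *There is an isomorphism $\Psi((\mathfrak a^j)_j)\simeq R\Gamma(T(\mathfrak a),\mathcal E)$. Under it, an inclusion $\mathfrak a'\subset\mathfrak a$ induces the restriction from $T(\mathfrak a')$ to $T(\mathfrak a)$.*

*Proof.* The map $\pi-t$ is injective, since $\mathcal O_{\mathcal Y}$ has no $\pi$-torsion. Its image is an ideal in the Rees algebra $\bigoplus_j\mathfrak a^jz^j$, namely the one generated by the elements $\pi gz-g$ with $g\in\mathfrak a$. Its cokernel is thus an $\mathcal O_{\mathcal Y}$-algebra of finite type.

Sending $z$ to $1/\pi$ maps this cokernel onto $\mathcal A=\mathcal O_{\mathcal Y}[\mathfrak a/\pi]\subset\mathcal O_{\mathcal Y}[1/\pi]$. This surjection is bijective after inverting $\pi$. By noetherianity, its kernel is killed by a power of $\pi$. Hence
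$$\Psi((\mathfrak a^j)_j)=\Phi(\mathcal A)^\wedge[1/\pi]=\Phi(\mathcal A^\wedge[1/\pi]).$$

The sheaf $\mathcal A$ has no $\pi$-torsion, so $\mathcal A^\wedge$ is its usual completion. Over an affine open of $\mathcal Y$, the space $T(\mathfrak a)$ is the affinoid defined by $\mathcal A^\wedge[1/\pi]$. Thus $\mathcal A^\wedge[1/\pi]=R\operatorname{sp}_*\mathcal O_{T(\mathfrak a)}$, where $\operatorname{sp}:T(\mathfrak a)\to\mathcal Y$ is the specialization map.

Finally $\mathcal M[1/\pi]$ is locally projective, so $\mathbb L\operatorname{sp}^*\mathcal M=\mathcal E^\vee$. The lemma follows by adjunction. ∎

**Theorem 2.2.5.** *For a regular model and a vector bundle $\mathcal E$ on $\mathcal Y_K$, we have $H^i(]X[,]D[;\mathcal E)=0$ for all $i<n-q$.*

*Proof.* For $r,R\ge1$ put
$$A_{r,R}=R\Gamma\big(T(\mathcal I^r),T(\mathcal I^r+L^{-R});\mathcal E\big).$$
As $r$ and $R$ tend to infinity, these two opens give increasing admissible coverings of $]X[$ and $]D[$. So $R\Gamma(]X[,]D[;\mathcal E)=R\lim A_{r,R}$. It suffices to show that the inverse system $H^i(A_{r,R})$ is pro-zero for every $i<n-q$.

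By (a) and (c), $f$ is a nonzerodivisor on every $\mathcal O/\mathcal I^a$. Hence
$$\mathcal G^{r,R}_j:=(\mathcal I^{rj}+L^{-Rj})/\mathcal I^{rj}\simeq L^{-Rj}\otimes\mathcal O/\mathcal I^{rj}.$$
Put $B_{r,R}=\Psi(\mathcal G^{r,R}_\bullet)[-1]$. It is the fibre of the map $\Psi((\mathcal I^{rj})_j)\to\Psi((\mathcal I^{rj}+L^{-Rj})_j)$. We have inclusions
$$(\mathcal I^{2r}+L^{-2R})^j\subset\mathcal I^{rj}+L^{-Rj}\subset(\mathcal I^r+L^{-R})^j.$$
By 2.2.4, for $R''\ge R$ the transition map $A_{2r,2R''}\to A_{r,R}$ therefore factors as
$$A_{2r,2R''}\to B_{r,R''}\to B_{r,R}\to A_{r,R}. \tag{2.2.5.1}$$

Since $\mathcal G^{r,R}_0=0$, the definition of $\Psi$ gives a triangle, functorial in $R$,
$$B_{r,R}\to S_{r,R}\to S_{r,R}\to,\qquad S_{r,R}=\Big(\bigoplus_{j\ge1}\Phi(\mathcal G_j^{r,R})\Big)^\wedge[1/\pi]. \tag{2.2.5.2}$$

For any complex $M$ of $\mathcal V$-modules there is a natural exact sequence
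$$0\to\operatorname{Ext}^1_{\mathcal V}(K/\mathcal V,H^iM)\to H^i(M^\wedge)\to\operatorname{Hom}_{\mathcal V}(K/\mathcal V,H^{i+1}M)\to0.$$
Take $M=\bigoplus_j\Phi(\mathcal G_j^{r,R})$. Each summand of $H^{i+1}M$ is killed by a power of $\pi$, so the last term vanishes. Thus
$$H^i(S_{r,R})=\operatorname{Ext}^1_{\mathcal V}\Big(K/\mathcal V,\bigoplus_{j\geq 1}H^i\Phi(\mathcal G_j^{r,R})\Big)[1/\pi].$$

Put $R'=C(r+R)$, with $C$ as in 2.2.2. Apply that lemma with $a=rj$, $m=Rj$ and $m'=R'j$. For $i<n-q$, the map $H^i\Phi(\mathcal G_j^{r,R'})\to H^i\Phi(\mathcal G_j^{r,R})$ is zero for all $j\geq 1$ at once. Hence $H^i(S_{r,R'})\to H^i(S_{r,R})$ is zero for all $i<n-q$.

Put $R''=C(r+R')$. The triangle (2.2.5.2) gives exact sequences
$$H^{i-1}(S_{r,R})\to H^i(B_{r,R})\to H^i(S_{r,R}).$$
For $i<n-q$, the image in $H^i(B_{r,R'})$ of a class of $H^i(B_{r,R''})$ thus comes from $H^{i-1}(S_{r,R'})$. It therefore dies in $H^i(B_{r,R})$. We conclude by (2.2.5.1). ∎

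## 3. Vanishing and Lefschetz theorems

### 3.1. Vanishing of rigid cohomology

**3.1.1.** We recall the definition of rigid cohomology with compact support ([Ber1, §§3–4], [LS, 6.4 and 8.2]). Let $U$ be open in a proper $k$-scheme $X$, with complement $D$. Embed $X$ as a closed subscheme of a formal $\mathcal V$-scheme $\mathcal P$ that is smooth around $U$.

An overconvergent isocrystal $E$ on $U$ is realized by a vector bundle $\mathcal E$ with integrable connection on a smooth strict neighbourhood $V$ of $]U[$ in $]X[$. One has
$$H^i_{\mathrm{rig},c}(U,E)=H^i(V,V\cap{]D[};\mathcal E\otimes\Omega_V^\bullet),$$
independently of all choices.

**Theorem 3.1.2.** *Let $U$ be a $q$-affine $k$-scheme that is a local complete intersection of pure dimension $n$. For every overconvergent isocrystal $E$ on $U$,*
$$H^i_{\mathrm{rig},c}(U,E)=0\qquad\text{for } i<n-q.$$

*Proof.* Write $U=X\setminus D$ as in 1.1.4, and embed $X$ in the special fibre of a projective space over $\mathcal V$. Let $P$ be the blow-up of this projective space along $D$, and let $\Delta$ be the exceptional divisor, with local equation $f$. Since $D$ is Cartier on $X$, the strict transform of $X$ is $X$, and $X\cap\Delta=D$. The scheme $P$ is projective and flat over $\mathcal V$, and smooth around $U$. Let $\mathcal I$ be the ideal of $X$ in $P$.

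We compute with $\mathcal P$ as in 3.1.1. The de Rham complex consists of vector bundles in degrees $\ge0$. So it suffices to prove, for every vector bundle $\mathcal F$ on a strict neighbourhood $V$, that
$$H^i(V,V\cap{]D[};\mathcal F)=0\qquad(i<n-q).$$

For $r\ge2$, let $\Theta_r$ be the open tube on which the local sections of $\mathcal I$ have absolute value $<|\pi|^{1/r}$. These tubes form an increasing admissible covering of $]X[$. A derived limit of complexes in $D^{\ge n-q}$ lies in $D^{\ge n-q}$. So we are reduced to showing, for fixed $r$, that
$$H^i(V\cap\Theta_r,\ V\cap\Theta_r\cap{]D[};\ \mathcal F)=0\qquad(i<n-q). \tag{3.1.2.1}$$

This can be checked after the finite extension $K'=K(\varpi)$, where $\varpi^r=\pi$. The ring of integers $\mathcal V'$ of $K'$ has uniformizer $\varpi$ and residue field $k$. Put $P'=P\otimes_{\mathcal V}\mathcal V'$ and
$$Y=\operatorname{Spec}_{P'}\mathcal O_{P'}[\mathcal I/\varpi],$$
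the algebra being taken inside $\mathcal O_{P'}[1/\varpi]$. The rigid generic fibre of $Y$ is the closed tube $T(\mathcal I^r)_{K'}$.

Near a point of $U$, the ideal $\mathcal I$ is generated by a regular sequence $\pi,g_1,\dots,g_d$. Over such a neighbourhood,
$$\mathcal O_Y=\mathcal O_{P'}[y_1,\dots,y_d]/(\varpi y_h-g_h)_h.$$
Since $r\ge2$, we have $\pi/\varpi\in(\varpi)$. So the ideal $(\varpi,\mathcal I/\varpi)$ is generated there by $\varpi,y_1,\dots,y_d$. This is a regular sequence with quotient $\mathcal O_U$, because $\mathcal O_Y/\varpi=\mathcal O_U[y_1,\dots,y_d]$.

Globally, $\mathcal O_Y/(\varpi,\mathcal I/\varpi)$ is a quotient of $\mathcal O_X$ that agrees with it over $U$, so it equals $\mathcal O_X$. Thus $Y$, $X$ and the inverse image of $\Delta$ form a model over $\mathcal V'$. In this model the tube of $X$ is $(\Theta_r)_{K'}$, and the tube of $D$ is $(\Theta_r\cap{]D[})_{K'}$.

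Since $V$ is a strict neighbourhood and $T(\mathcal I^r)$ is quasi-compact, there is $R$ such that
$$T(\mathcal I^r)\cap\{|f|^R\ge|\pi|\}\subset V$$
([Ber2, 1.2.2]). Apply 2.1.2 over $\mathcal V'$ with this $R$. We get a regular model $(Y',X',\Delta')$ on whose generic fibre $|f|^R\ge|\varpi|\ge|\pi|$. This generic fibre lies in $V_{K'}$, so $\mathcal F$ is defined on it.

By 2.1.2(2) and excision, the group in (3.1.2.1), tensored with $K'$, is $H^i(]X'[,]D'[;\mathcal F)$. It vanishes by 2.2.5. ∎

**Corollary 3.1.3.** *Let $U$ be smooth, $q$-affine and of pure dimension $n$. For every overconvergent $F$-isocrystal $E$ on $U$, we have $H^i_{\mathrm{rig}}(U,E)=0$ for $i>n+q$.*

*Proof.* By Poincaré duality ([Ked, Theorem 1.2.3]), this space is dual to $H^{2n-i}_{\mathrm{rig},c}(U,E^\vee)$. ∎

### 3.2. Application to Lefschetz theorems

**Theorem 3.2.1.** *Let $X$ be a projective $k$-scheme and $Y\subset X$ a closed subscheme with $q$-affine complement, for instance a $q$-ample effective Cartier divisor. Let $g:Z\to X$ be a finite morphism such that $Z\setminus g^{-1}(Y)$ is a local complete intersection of pure dimension $n$. For every convergent isocrystal $E$ on $Z$, the restriction map*
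$$H^i_{\mathrm{rig}}(Z,E)\to H^i_{\mathrm{rig}}(g^{-1}(Y),E)$$
*is bijective for $i<n-q-1$ and injective for $i=n-q-1$.*

*Proof.* The scheme $U=Z\setminus g^{-1}(Y)$ is $q$-affine by 1.1.5. Since $Z$ is proper, there is an exact sequence
$$H^i_{\mathrm{rig},c}(U,E)\to H^i_{\mathrm{rig}}(Z,E)\to H^i_{\mathrm{rig}}(g^{-1}(Y),E)\to H^{i+1}_{\mathrm{rig},c}(U,E).$$
We conclude by 3.1.2. ∎

Following [Ott, Definition 3.1], call a closed subscheme $Y\subset X$ of codimension $r\geq1$ *ample* if the exceptional divisor of $\operatorname{Bl}_YX$ is $(r-1)$-ample, here in the sense of 1.1.1. Its complement is then $(r-1)$-affine. Taking $g=\mathrm{id}$ gives the following.

**Corollary 3.2.2.** *Let $X$ be a projective local complete intersection of pure dimension, and let $Y\subset X$ be an ample subscheme. For every convergent isocrystal $E$ on $X$, the map $H^i_{\mathrm{rig}}(X,E)\to H^i_{\mathrm{rig}}(Y,E)$ is bijective for $i<\dim Y$ and injective for $i=\dim Y$.*

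When $X$ and $Y$ are smooth and $E$ is constant, this is the Lefschetz theorem for rational crystalline cohomology.

**Remark 3.2.3.** In 3.1.2, one cannot replace "$q$-affine" by "of coherent cohomological dimension $\le q$". Let $Y=\mathbb P^1\times\mathbb P^2\subset\mathbb P^5$ be the Segre variety and let $U$ be its complement. The homogeneous coordinate ring of $Y$ is Cohen–Macaulay of codimension $2$. In characteristic $p$, it follows from [PS, III.4.1] that $U$ has coherent cohomological dimension $1$. But $b_2(Y)=2$, so $H^3_{\mathrm{rig},c}(U)\ne0$, although $3<5-1$.

By 3.2.2, $Y$ is not ample, although its normal bundle is. So the criterion of [Ott, Theorem 5.4] does not hold as stated in characteristic $p$.

### 3.3. Consequences for $\ell$-adic cohomology

**3.3.1.** In this section $k$ is finite and $\ell\ne p$ is a prime. We write $H^i_\ell(X)=H^i(X_{\bar k},\mathbb Q_\ell)$. For a smooth projective variety, rigid cohomology is rational crystalline cohomology. We use three results of Katz and Messing on such varieties ([KM], with the crystalline cycle class of [GM]).

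* The characteristic polynomial of Frobenius on $H^i$ is the same in crystalline and $\ell$-adic cohomology.
* The same holds for every algebraic correspondence of degree $0$.
* The hard Lefschetz theorem holds in crystalline cohomology.

**Theorem 3.3.2.** *Let $X$ be smooth, projective and geometrically connected of dimension $n$ over $k$. Let $\iota:Y\hookrightarrow X$ be a smooth ample subvariety of pure dimension $d\geq1$, and let $i<d$.*

1. *Frobenius has the same characteristic polynomial on $H^i_\ell(X)$ and $H^i_\ell(Y)$. In particular $b_i(X)=b_i(Y)$.*
2. *Suppose that an algebraic correspondence $\theta$ induces an isomorphism from $H^{2n-i}_\ell(X)$ to $H^i_\ell(X)$, Tate twists being omitted. Then $\iota^*:H^i_\ell(X)\to H^i_\ell(Y)$ is bijective.*

The hypothesis of (2) is the standard conjecture of Lefschetz type in degree $i$. It holds, for instance, for flag varieties, abelian varieties and smooth complete intersections (see [Kl]).

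*Proof.* Assertion (1) follows from 3.2.2 and 3.3.1. In degree $0$ it shows that $Y$ is geometrically connected.

For (2), let $h$ be the class of a hyperplane section. The endomorphism $\theta\circ h^{n-i}$ of $H^i(X)$ is algebraic and is invertible in $\ell$-adic cohomology. By 3.3.1 it is invertible in crystalline cohomology, so $\theta$ is an isomorphism there too.

Now consider the algebraic endomorphism
$$v:H^i(X)\xrightarrow{\iota^*}H^i(Y)\xrightarrow{h^{d-i}}H^{2d-i}(Y)\xrightarrow{\iota_*}H^{2n-i}(X)\xrightarrow{\theta}H^i(X).$$
In crystalline cohomology, $\iota^*$ is bijective by 3.2.2, and so is its transpose $\iota_*$. The map $h^{d-i}$ is bijective by hard Lefschetz. Hence $v$ is invertible.

By 3.3.1, $v$ is also invertible in $\ell$-adic cohomology. So $\iota^*$ is injective on $H^i_\ell(X)$, and it is bijective by (1). ∎

We end with the extension to ample subvarieties of Deligne's estimate for complete intersections ([Del, Théorème 8.1]).

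**Corollary 3.3.3.** *Let $Y\subset\mathbb P^n_k$ be a smooth ample subvariety of pure dimension $d\geq1$. Then*
$$\big|\#Y(k)-\#\mathbb P^d(k)\big|\le b_d(Y)\,(\#k)^{d/2}.$$

*Proof.* By 3.3.2(1) and Poincaré duality, Frobenius has the same trace on $H^i_\ell(Y)$ and $H^i_\ell(\mathbb P^d)$ for $i\ne d$. By the trace formula, the difference is, up to sign, the trace of Frobenius on $H^d_\ell(Y)$, taken modulo the line spanned by $h^{d/2}$ when $d$ is even. The eigenvalues have absolute value $(\#k)^{d/2}$ by [Del, Théorème 1.6]. ∎
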